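\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{Optimal hypercontractivity in Dunkl analysis arising from the Casimir operator of $\mathfrak{sl}(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Poisson semigroup on the sphere and the Ornstein--Uhlenbeck semigroup are operator exponentials attached to a realization of $\mathfrak{sl}(2)$. Both have a Dunkl version for every finite reflection group and every non-negative multiplicity function.

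We prove that these Dunkl semigroups are hypercontractive in exactly the classical range, with no symmetry assumption on the functions. The proof expands the inverse of the Poisson semigroup in integer-valued polynomials of the square root of the Casimir operator. An inequality for each of these polynomials replaces the commutation relation that is lost in the Dunkl setting.

As consequences we obtain the sharp spherical, Gaussian and Euclidean logarithmic Sobolev inequalities, the maximizers for the $L^p\to L^q$ norm of the Dunkl heat semigroup, and a sharp entropic uncertainty principle for generalized Fourier transforms. We also determine the logarithmic Sobolev constant of the Polychronakos--Frahm chain on every finite reflection group.
\end{abstract}

\section{Introduction}

The Ornstein--Uhlenbeck semigroup on $\mR^m$ and the Poisson semigroup on the sphere $\mS^{m-1}$ can both be written as $\rho^N$ with $0<\rho<1$. Here $N$ multiplies a Hermite polynomial, respectively a spherical harmonic, by its degree. With respect to the Gaussian, respectively the uniform, probability measure one has for $1<p\le q<\infty$
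\begin{equation}\label{hyp}
\|\rho^N\|_{L^p\to L^q}=1\quad\Longleftrightarrow\quad \rho^2\le\frac{p-1}{q-1}.
\end{equation}
The infinitesimal form of \eqref{hyp} is the sharp logarithmic Sobolev inequality
\begin{equation}\label{lsi}
\Ent(|f|^2)\le 2\langle Nf,f\rangle,\qquad \Ent(g):=\int g\log g-\Big(\int g\Big)\log\int g .
\end{equation}
In the Gaussian case these results are due to Nelson \cite{Ne} and Gross \cite{Gr}. On the sphere they were proved by Weissler \cite{We} for $m=2$, by Janson \cite{Ja} for $m=3$ and by Beckner \cite{Be} in every dimension.

Both operators $N$ come from the Lie algebra $\mathfrak{sl}(2)$ spanned by $\Delta$, $|x|^2$ and $\mE+m/2$, with $\mE$ the Euler operator. The first is conjugate to the harmonic oscillator $\frac12(|x|^2-\Delta-m)$, which generates the Fourier transform. The second is $\sqrt\Omega-(m-2)/2$, where $\Omega$ is the Casimir operator. The $\mathfrak{sl}(2)$ relations persist when $\Delta$ is replaced by the Dunkl Laplacian $\Delta_\kappa$ of a finite reflection group $G$ \cite{Du,He}. One thus obtains the Poisson semigroup of $h$-harmonic expansions \cite{DX} and the Dunkl Ornstein--Uhlenbeck semigroup \cite{Ro1,RV}. Do \eqref{hyp} and \eqref{lsi} still hold for them?

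To our knowledge this question has been open for general reflection groups. For $G$-invariant functions on $\mR^m$ the reflection terms drop out, and the sharp inequality follows from the Bakry--\'Emery criterion \cite{BE} on a Weyl chamber; see also \cite{BDK}. For arbitrary functions, Velicu \cite{Ve2} proved logarithmic Sobolev inequalities without sharp constants. The problem of sharp inequalities in Dunkl analysis is also discussed in \cite{Jo,Ve1}. The classical proofs do not carry over. The weight reduces the orthogonal group to $G$, which rules out rearrangement and conformal invariance. The generator has jumps, so that the chain rule behind \cite{BE} fails. Finally, the kernels are known explicitly for very few groups \cite{La,Xu2}.

In this paper we answer the question affirmatively for all groups and all multiplicities $\kappa\ge0$. One step of our proof resembles work of De Bie, Oste and Van der Jeugt \cite{DOV}. They classified generalized Fourier transforms as exponentials of functions of $\Omega$, and used that $\sqrt\Omega$ has equally spaced spectrum to expand those functions in integer-valued polynomials. We apply such an expansion to the non-unitary exponential $\rho^{-2N}$. Its coefficients are positive, and each integer-valued polynomial $\binom Nj$ satisfies a one-sided substitute for the classical relation $\nabla N=(N+1)\nabla$ (Proposition~\ref{binom}). This holds simply because derivatives and divided differences lower the degree of a polynomial.

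We combine this inequality with Schur's test, applied to a maximizer. The general plan of producing a maximizer by compactness and showing from its Euler--Lagrange equation that it is trivial is classical; see Babenko \cite{Ba}, Rothaus \cite{Rot} and Lieb \cite{Li}. The outcome is Theorem~\ref{sphere} on the sphere and Theorem~\ref{gauss} on $\mR^m$.

The paper is organized as follows. Section~\ref{sec:2} treats the sphere and contains the main argument. In Section~\ref{sec:3} we pass to Euclidean space and derive the consequences for the heat semigroup, the uncertainty principle and Markov chains on $G$. Section~\ref{sec:4} has some concluding remarks. The appendix collects the known results that we use.

\section{Hypercontractivity on the sphere}\label{sec:2}

Let $R\subset\mR^m$ be a reduced root system, not necessarily spanning or crystallographic, with $|\alpha|^2=2$ for all $\alpha\in R$. Let $R_+$ be a positive subsystem and $G$ the group generated by the reflections $\sigma_\alpha x=x-\langle\alpha,x\rangle\alpha$. Fix a $G$-invariant function $\kappa\colon R\to[0,\infty)$ and put
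\[
w(x)=\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2\kappa_\alpha},\qquad D=m+2\sum_{\alpha\in R_+}\kappa_\alpha,\qquad \lambda=\frac{D-2}{2}.
\]
The Dunkl Laplacian and the Casimir operator are
\begin{align}
\Delta_\kappa u&=\Delta u+\sum_{\alpha\in R_+}2\kappa_\alpha\Big(\frac{\langle\alpha,\nabla u\rangle}{\langle\alpha,x\rangle}-\frac{u-u\circ\sigma_\alpha}{\langle\alpha,x\rangle^2}\Big),\label{lap}\\
\Omega&=(\mE+\lambda)^2-|x|^2\Delta_\kappa .\notag
\end{align}

In this section $m\ge2$. We write $\mS=\mS^{m-1}$, and $B$ for the closed unit ball. Norms and inner products refer to the probability measure $\mu$ on $\mS$ with density proportional to $w$.

Let $\cH_n$ be the space of $h$-harmonics of degree $n$, i.e.\ of homogeneous polynomials of degree $n$ annihilated by $\Delta_\kappa$. Then $L^2(\mu)$ is the orthogonal sum of the $\cH_n$, and the restriction to $\mS$ of a polynomial of degree at most $n$ lies in $\cH_0\oplus\dots\oplus\cH_n$. We denote by $f_n$ the component of $f$ in $\cH_n$. The Casimir operator acts only on the angular variable and equals $(n+\lambda)^2$ on $\cH_n$. Hence
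\[
N:=\sqrt\Omega-\lambda
\]
has the eigenvalue $n$ on $\cH_n$. The Poisson semigroup is $P_\rho=\rho^N$, $0<\rho<1$. It fixes the constants, commutes with $G$, and has a continuous, symmetric and strictly positive kernel (Appendix~\ref{secA1}).

We treat derivatives and divided differences on the same footing. Let $I$ be the disjoint union of $\{1,\dots,m\}$ and $R_+$, and put
\[
\delta_i u=\partial_{x_i}u,\quad \sigma_i=\mathrm{id}\quad(1\le i\le m),\qquad
\delta_\alpha u=\sqrt{\kappa_\alpha}\,\frac{u-u\circ\sigma_\alpha}{\langle\alpha,x\rangle}\quad(\alpha\in R_+).
\]
Each $\delta_\iota$, $\iota\in I$, maps homogeneous polynomials of degree $n$ to homogeneous polynomials of degree $n-1$. We set
\[
\Gamma(u,v)=\sum_{\iota\in I}\delta_\iota u\,\overline{\delta_\iota v},\qquad \Gamma(u)=\Gamma(u,u).
\]
If $u\in C^2(B)$ satisfies $\Delta_\kappa u=0$ and $v\in C^1(B)$, then Green's formula (Appendix~\ref{secA2}) reads
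\begin{equation}\label{green}
\langle \mE u,v\rangle=\int_0^1r^{D-1}\int_{\mS}\Gamma(u,v)(r\xi)\dd\mu(\xi)\dd r .
\end{equation}

\begin{lemma}\label{norm}
If $u=\sum_n u_n$ is a finite sum with $u_n\in\cH_n$, then
\[
\sum_{\iota\in I}\|\delta_\iota u\|_2^2=\sum_{n\ge1}2n(n+\lambda)\|u_n\|_2^2 .
\]
\end{lemma}
\begin{proof}
For $n,l\ge1$ the function $\Gamma(u_n,u_l)$ is homogeneous of degree $n+l-2$. So \eqref{green} gives
\[
\int_\mS\Gamma(u_n,u_l)\dd\mu=n(n+l+2\lambda)\langle u_n,u_l\rangle,
\]
which vanishes for $n\neq l$.
\end{proof}

\subsection{Integer-valued polynomials}

As $N$ has its spectrum in the non-negative integers, a function of $N$ can be expanded in the integer-valued polynomials $\binom Nj=N(N-1)\cdots(N-j+1)/j!$. All of these are non-negative operators. When $\kappa=0$, each $\delta_\iota$ maps $\cH_n$ into $\cH_{n-1}$, and the following inequality is an identity. For $\kappa\ne0$ the polynomial $\delta_\iota u_n$ is in general not $h$-harmonic.

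\begin{proposition}\label{binom}
For $u$ as in Lemma~\ref{norm} and every integer $j\ge0$,
\[
\sum_{\iota\in I}\Big\langle\binom Nj\delta_\iota u,\delta_\iota u\Big\rangle\le\sum_{n\ge1}2n(n+\lambda)\binom{n-1}{j}\|u_n\|_2^2 .
\]
\end{proposition}
\begin{proof}
The case $j=0$ is Lemma~\ref{norm}. For $a\ge1$, let $\Pi_a$ be the orthogonal projection onto $\bigoplus_{n\ge a}\cH_n$, and put $u_{>a}=\sum_{n>a}u_n$. The polynomial $\delta_\iota(u-u_{>a})$ has degree at most $a-1$, so it is annihilated by $\Pi_a$. By Lemma~\ref{norm} applied to $u_{>a}$,
\begin{equation}\label{step}
\sum_\iota\|\Pi_a\delta_\iota u\|_2^2=\sum_\iota\|\Pi_a\delta_\iota u_{>a}\|_2^2\le\sum_{n>a}2n(n+\lambda)\|u_n\|_2^2 .
\end{equation}
For $j\ge1$ we have $\binom nj=\sum_{a=1}^n\binom{a-1}{j-1}$, that is, $\binom Nj=\sum_{a\ge1}\binom{a-1}{j-1}\Pi_a$. Multiplying \eqref{step} by $\binom{a-1}{j-1}$ and summing over $a$ gives the result.
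\end{proof}

\begin{corollary}\label{expo}
For $u$ as in Lemma~\ref{norm} and $0<\rho<1$,
\[
\sum_{\iota\in I}\|\rho^{-N}\delta_\iota u\|_2^2\le\rho^2\sum_{n\ge1}2n(n+\lambda)\rho^{-2n}\|u_n\|_2^2 .
\]
\end{corollary}
\begin{proof}
The expansion $\rho^{-2N}=\sum_{j\ge0}(\rho^{-2}-1)^j\binom Nj$ terminates on polynomials and has positive coefficients. Apply Proposition~\ref{binom} to each term.
\end{proof}

\subsection{Maximizers}

We need two elementary lemmas. The first takes the place of the chain rule.

\begin{lemma}\label{twopoint}
For $a,b>0$ and $s\ge1$,
\[
(a-b)(a^s-b^s)\le s\,\frac{a^s+b^s}{a+b}\,(a-b)^2 .
\]
\end{lemma}
\begin{proof}
We may assume that $a/b=\e^{2\tau}$ with $\tau>0$. The inequality then becomes $\tanh(s\tau)\le s\tanh\tau$, which holds because $\tanh$ is concave on $[0,\infty)$.
\end{proof}

\begin{lemma}\label{schur}
Let $W$ and $\Phi$ be strictly positive continuous functions on $\mS$ such that $P_{\rho^2}(W\Phi)\le A\Phi$ for a constant $A$. Then for every polynomial $\psi$,
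\[
\int_\mS W|\psi|^2\dd\mu\le A\,\|\rho^{-N}\psi\|_2^2 .
\]
\end{lemma}
\begin{proof}
The operator $K=W^{1/2}P_{\rho^2}W^{1/2}$ has a non-negative symmetric kernel and satisfies $K(W^{1/2}\Phi)\le A\,W^{1/2}\Phi$. By Schur's test its norm on $L^2(\mu)$ is at most $A$. Since $K=SS^*$ with $S=W^{1/2}P_\rho$, we get $\|S\|^2\le A$. Now apply $S$ to $\rho^{-N}\psi$.
\end{proof}

\begin{theorem}\label{twoq}
Let $q>2$ and $0<\rho\le(q-1)^{-1/2}$. Then $\|P_\rho f\|_q\le\|f\|_2$ for all $f\in L^2(\mu)$, with equality only for constant $f$.
\end{theorem}
\begin{proof}
Put $\Lambda=\sup\{\|P_\rho f\|_q^q:\|f\|_2=1\}$. As $P_\rho$ has a continuous kernel, it is compact from $L^2(\mu)$ to $C(\mS)$, and the supremum is attained. The kernel is strictly positive, so $|P_\rho f|\le P_\rho|f|$, with equality only if $f$ has constant argument. It therefore suffices to show that every non-negative maximizer is constant. Suppose that $f\ge0$, $\|f\|_2=1$, is a non-constant maximizer.

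By Appendix~\ref{secA1}, the series
\[
u=\sum_{n\ge0}\rho^nf_n
\]
converges in $C^2(B)$. We have $\Delta_\kappa u=0$ and $u(r\,\cdot)=P_{r\rho}f$ on $\mS$ for $0<r\le1$, while $u(0)=\int f\dd\mu$. Thus $u$ is strictly positive on $B$. Its restriction $F=P_\rho f$ to $\mS$ is not constant. The Euler--Lagrange equation is
\begin{equation}\label{EL}
P_\rho(F^{q-1})=\Lambda f,\qquad\text{whence}\qquad P_{\rho^2}(F^{q-1})=\Lambda F .
\end{equation}
We will evaluate $\langle\mE u,F^{q-1}\rangle$ in two ways.

First, \eqref{EL} gives $\rho^n\langle f_n,F^{q-1}\rangle=\Lambda\|f_n\|_2^2$. Therefore
\begin{equation}\label{first}
\langle\mE u,F^{q-1}\rangle=\Lambda\sum_{n\ge1}n\|f_n\|_2^2 ,
\end{equation}
and in particular the sum on the right is finite.

Secondly, we use \eqref{green} with $v=u^{q-1}$. For $\iota\in I$ define on $B$
\[
W_\iota=\frac{u^{q-1}+(u\circ\sigma_\iota)^{q-1}}{u+u\circ\sigma_\iota}.
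\]
The chain rule for $\iota\in\{1,\dots,m\}$, and Lemma~\ref{twopoint} with $s=q-1$ for $\iota\in R_+$, show that
\begin{equation}\label{chain}
\Gamma(u,u^{q-1})\le(q-1)\sum_{\iota\in I}W_\iota\,(\delta_\iota u)^2 .
\end{equation}

Fix $0<r<1$ and let $F_r=u(r\,\cdot)=P_rF$. Since $q-1>1$ and $F$ is not constant, Jensen's inequality gives $F_r^{q-1}<P_r(F^{q-1})$ at every point of $\mS$. Applying $P_{\rho^2}$ and using \eqref{EL}, we obtain $P_{\rho^2}(F_r^{q-1})<\Lambda F_r$ everywhere. By compactness there is a constant $\Lambda_r<\Lambda$ with
\[
P_{\rho^2}(F_r^{q-1})\le\Lambda_rF_r .
\]
As $P_{\rho^2}$ commutes with $\sigma_\iota$, the same inequality holds for $F_r\circ\sigma_\iota$. Adding the two, we see that Lemma~\ref{schur} applies with
\[
W=W_\iota(r\,\cdot),\qquad \Phi=F_r+F_r\circ\sigma_\iota,\qquad A=\Lambda_r .
\]

Let $u^{(k)}=\sum_{n\le k}\rho^nf_n$ and $u^{(k)}_r=\sum_{n\le k}(r\rho)^nf_n$, so that $(\delta_\iota u^{(k)})(r\xi)=r^{-1}(\delta_\iota u^{(k)}_r)(\xi)$. Lemma~\ref{schur} and Corollary~\ref{expo} yield
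\begin{align*}
\sum_\iota\int_\mS\big(W_\iota\,(\delta_\iota u^{(k)})^2\big)(r\xi)\dd\mu(\xi)
&\le\frac{\Lambda_r}{r^2}\sum_\iota\|\rho^{-N}\delta_\iota u_r^{(k)}\|_2^2\\
&\le\Lambda_r\,\rho^2\sum_{n\ge1}2n(n+\lambda)r^{2n-2}\|f_n\|_2^2 .
\end{align*}
The last sum is finite, and it is positive because $f$ is not constant. We let $k\to\infty$ and use \eqref{chain}, together with $(q-1)\rho^2\le1$ and $\Lambda_r<\Lambda$. This gives, for every $0<r<1$,
\[
\int_\mS\Gamma(u,u^{q-1})(r\xi)\dd\mu(\xi)<\Lambda\sum_{n\ge1}2n(n+\lambda)r^{2n-2}\|f_n\|_2^2 .
\]
Since $\int_0^1r^{D-1}r^{2n-2}\dd r=1/(2n+2\lambda)$, formula \eqref{green} now shows that
\[
\langle\mE u,F^{q-1}\rangle<\Lambda\sum_{n\ge1}n\|f_n\|_2^2 .
\]
This contradicts \eqref{first}.
\end{proof}

\subsection{Conclusion}

We can now state the main result on the sphere.

\begin{theorem}\label{sphere}
Let $G$ be any finite reflection group on $\mR^m$, $m\ge2$, and let $\kappa\ge0$.
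\begin{itemize}
\item[(i)] For $1<p\le q<\infty$ and $0<\rho<1$, the operator $P_\rho$ is a contraction from $L^p(\mu)$ to $L^q(\mu)$ if and only if $\rho^2\le(p-1)/(q-1)$.
\item[(ii)] For all $f\in L^2(\mu)$,
\[
\Ent_\mu(|f|^2)\le2\sum_{n\ge1}n\|f_n\|_2^2\le\frac{2}{D-1}\sum_{n\ge1}n(n+2\lambda)\|f_n\|_2^2 .
\]
The constants $2$ and $2/(D-1)$ are both optimal as bounds for the entropy.
\end{itemize}
\end{theorem}
\begin{proof}
The operators $\e^{-tN}$ form a symmetric Markov semigroup. By Theorem~\ref{twoq} it satisfies condition (a) of Gross's theorem (Appendix~\ref{secA3}). This gives the sufficiency in (i) and the first inequality in (ii). The second follows from $n+2\lambda\ge D-1$ for $n\ge1$.

For the optimality take $f=1+\varepsilon x_1$ and note that $x_1\in\cH_1$. As $\varepsilon\to0$,
\[
\|f\|_p=1+\tfrac{p-1}{2}\,\varepsilon^2\|x_1\|_2^2+o(\varepsilon^2),\qquad \Ent_\mu(f^2)=2\varepsilon^2\|x_1\|_2^2+o(\varepsilon^2),
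\]
while $P_\rho f=1+\rho\varepsilon x_1$.
\end{proof}

The last sum in (ii) is the quadratic form of $\Omega-\lambda^2$, the non-negative Dunkl Laplacian of the sphere. So this inequality extends the theorem of Mueller and Weissler \cite{MW}. We also obtain a bound for arbitrary functions of the Casimir operator, independent of $m$, $G$ and $\kappa$.

\begin{corollary}
For $1<p\le2\le q<\infty$ and any function $M$ on the spectrum of $\sqrt\Omega$,
\[
\big\|M(\sqrt\Omega)\big\|_{L^p(\mu)\to L^q(\mu)}\le\sup_{n\ge0}\,|M(n+\lambda)|\Big(\frac{q-1}{p-1}\Big)^{n/2}.
\]
\end{corollary}
\begin{proof}
Write $M(\sqrt\Omega)=(q-1)^{-N/2}\,\widetilde M\,(p-1)^{N/2}$. The outer factors are contractions from $L^2$ to $L^q$ and from $L^p$ to $L^2$. The norm of $\widetilde M$ on $L^2$ is the stated supremum.
\end{proof}

\section{Hypercontractivity in Euclidean space}\label{sec:3}

From now on $m\ge1$. Put
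\[
c_\kappa=\int_{\mR^m}\e^{-|x|^2/2}w(x)\dd x,\qquad \m{}\dd\nu=c_\kappa^{-1}\e^{-|x|^2/2}w(x)\dd x .
\]
The Dunkl Ornstein--Uhlenbeck operator $L=\Delta_\kappa-\mE$ generates a symmetric Markov semigroup on $L^2(\nu)$. Its eigenfunctions, the generalized Hermite polynomials, span the space of polynomials and form a basis of $L^2(\nu)$ \cite{Ro1,RV}. By Green's formula, $-\int\bar fLf\dd\nu=\int\Gamma(f)\dd\nu$ for polynomials $f$.

\begin{theorem}\label{gauss}
Let $G$ be any finite reflection group on $\mR^m$ and let $\kappa\ge0$.
\begin{itemize}
\item[(i)] For $1<p\le q<\infty$ and $t>0$, the operator $\e^{tL}$ is a contraction from $L^p(\nu)$ to $L^q(\nu)$ if and only if $\e^{-2t}\le(p-1)/(q-1)$.
\item[(ii)] For all $f\in C_c^\infty(\mR^m)$ and all $f$ in the form domain of $L$,
\begin{equation}\label{glsi}
\Ent_\nu(|f|^2)\le2\int_{\mR^m}\Big(|\nabla f|^2+\sum_{\alpha\in R_+}\kappa_\alpha\frac{|f-f\circ\sigma_\alpha|^2}{\langle\alpha,x\rangle^2}\Big)\dd\nu ,
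\end{equation}
and the constant $2$ is optimal.
\end{itemize}
\end{theorem}
\begin{proof}
We first rewrite Theorem~\ref{sphere}(ii) on the ball, for $m\ge2$. Let $\beta$ be the probability measure on $B$ proportional to $w\dd x$; in polar coordinates it is $Dr^{D-1}\dd r\dd\mu$. For $v\in C^1(B)$, expand $v|_\mS=\sum_nv_n$ and put $u=\sum_{n\le k}v_n$. By \eqref{green},
\[
D\sum_{n\le k}n\|v_n\|_2^2=\int_B\Gamma(u,v)\dd\beta=\int_B\Gamma(u)\dd\beta .
\]
By the Cauchy--Schwarz inequality this is at most $\int_B\Gamma(v)\dd\beta$. Letting $k\to\infty$, we get
\begin{equation}\label{trace}
\Ent_\mu(|v|^2)\le\frac2D\int_B\Gamma(v)\dd\beta .
\end{equation}

Next we take the usual Poincar\'e limit. Regard $R$ as a root system in $\mR^m\times\mR^\ell$, $\ell\ge4$, so that $D$ becomes $D+\ell$. Apply \eqref{trace} to $v(x,x')=f(\sqrt\ell\,x)$ with $f\in C_c^\infty(\mR^m)$. The images $\mu_\ell$ and $\beta_\ell$ of $\mu$ and $\beta$ under $(x,x')\mapsto y=\sqrt\ell\,x$ have densities proportional to
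\[
w(y)\Big(1-\frac{|y|^2}{\ell}\Big)_+^{\ell/2-1}\qquad\text{and}\qquad w(y)\Big(1-\frac{|y|^2}{\ell}\Big)_+^{\ell/2},
\]
and we obtain
\[
\Ent_{\mu_\ell}(|f|^2)\le\frac{2\ell}{D+\ell}\int\Gamma(f)\dd\beta_\ell .
\]
Both densities are dominated by $w(y)\e^{-|y|^2/4}$, so both measures converge to $\nu$ in total variation. This proves \eqref{glsi} on $C_c^\infty(\mR^m)$.

Multiplying by radial cut-off functions extends \eqref{glsi} to polynomials. These form a core, so Fatou's lemma extends it to the form domain. The sufficiency in (i) follows from Gross's theorem. Since $Lx_1=-x_1$, the functions $1+\varepsilon x_1$ show optimality as before.
\end{proof}

\subsection{The heat semigroup}

The following extends a special case of Lieb's theorem on Gaussian kernels \cite{Li}.

\begin{corollary}
For $1<p<q<\infty$ and $t>0$, the norm of $\e^{t\Delta_\kappa}\colon L^p(w\dd x)\to L^q(w\dd x)$ is attained at a Gaussian $\e^{-a|x|^2}$.
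\end{corollary}
\begin{proof}
Let $E_\kappa$ be the Dunkl kernel, which satisfies $E_\kappa(sx,y)=E_\kappa(x,sy)$ for scalars $s$. By \cite{Ro1,RV}, the kernel of $\e^{t\Delta_\kappa}$ with respect to $w(y)\dd y$ is
\begin{equation}\label{heat}
c_\kappa^{-1}(2t)^{-D/2}\,\e^{-(|x|^2+|y|^2)/4t}E_\kappa(x/2t,y),
\end{equation}
and $\e^{\tau L}f(x)=\big(\e^{(1-\rho^2)\Delta_\kappa/2}f\big)(\rho x)$ for $\rho=\e^{-\tau}$.

Choose $\rho^2=(p-1)/(q-1)$. By Theorem~\ref{gauss}, the norm of
\[
g\mapsto \e^{-|x|^2/2q}\,\e^{\tau L}\big(\e^{|\cdot|^2/2p}g\big)
\]
from $L^p(w\dd x)$ to $L^q(w\dd x)$ is attained at $g=\e^{-|x|^2/2p}$. The kernel of this operator is a multiple of $\e^{-a_1|x|^2/2-a_2|y|^2/2}E_\kappa(bx,y)$, where
\[
a_1=\frac{p(q-1)}{q(q-p)},\qquad a_2=\frac{q(p-1)}{p(q-p)},\qquad b=\frac{\rho}{1-\rho^2}.
\]
As $a_1a_2=b^2$, separate dilations of $x$ and $y$ turn it into a multiple of \eqref{heat}.
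\end{proof}

\subsection{Uncertainty principle}

In this subsection $\|\cdot\|$ is the norm of $L^2(w\dd x)$. Let $T$ be a unitary operator on this space that satisfies the Helmholtz relation
\begin{equation}\label{helm}
T\Delta_\kappa g=-|y|^2\,Tg
\end{equation}
for Schwartz functions $g$. Examples are the Dunkl transform $\cF_\kappa$ and the operators $\e^{i\frac\pi2M(\sqrt\Omega)}\cF_\kappa$ with $M$ real. For $\kappa=0$ these include the generalized Fourier transforms of \cite[Section 2]{DOV}. For $\|g\|=1$ define the entropy power
\[
\mathcal V(g)=\frac{D}{\e}\,c_\kappa^{-2/D}\exp\Big(-\frac2D\int|g|^2\log|g|^2\,w\dd x\Big).
\]

\begin{theorem}
Let $g$ be a Schwartz function with $\|g\|=1$. Then
\begin{equation}\label{elsi}
\int|g|^2\log|g|^2\,w\dd x\le\frac D2\log\Big(\frac{4}{\e D}\int\Gamma(g)\,w\dd x\Big)-\log c_\kappa .
\end{equation}
Consequently, for every $T$ as above,
\begin{equation}\label{up}
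\big\||x|g\big\|^2\,\big\||y|Tg\big\|^2\ \ge\ \mathcal V(g)\,\big\||y|Tg\big\|^2\ \ge\ \frac{D^2}{4}.
\end{equation}
All these inequalities are equalities for the normalized Gaussians $C\e^{-a|x|^2}$, $a>0$.
\end{theorem}
\begin{proof}
Using radial cut-offs, we may assume in the proof of \eqref{elsi} that $g$ has compact support. Write $S=\int|g|^2\log|g|^2w\dd x$ and $A=\int\Gamma(g)w\dd x$. For $f=c_\kappa^{1/2}\e^{|x|^2/4}g$, an integration by parts gives
\[
\Ent_\nu(|f|^2)=S+\tfrac12\big\||x|g\big\|^2+\log c_\kappa,\qquad
\int\Gamma(f)\dd\nu=A+\tfrac14\big\||x|g\big\|^2-\tfrac D2 .
\]
So \eqref{glsi} says that $S\le2A-D-\log c_\kappa$. Replacing $g$ by $s^{D/2}g(s\,\cdot)$ turns this into
\[
S+D\log s\le2s^2A-D-\log c_\kappa ,
\]
and the choice $s^2=D/(4A)$ gives \eqref{elsi}.

By Green's formula and \eqref{helm}, $A=-\int\bar g\,\Delta_\kappa g\,w\dd x=\||y|Tg\|^2$. Hence \eqref{elsi} is the second inequality in \eqref{up}. The first follows from Jensen's inequality
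\[
\int|g|^2\log\big(|g|^2/\gamma_s\big)\,w\dd x\ge0,\qquad \gamma_s=c_\kappa^{-1}s^{-D/2}\e^{-|x|^2/2s},
\]
with $s=\||x|g\|^2/D$. Finally, $g=\gamma_s^{1/2}$ has $\mathcal V(g)=\||x|g\|^2=Ds$ and $A=D/(4s)$.
\end{proof}

For $\kappa=0$, inequality \eqref{elsi} is Stam's inequality \cite{St}. The outer inequality in \eqref{up} is the Heisenberg inequality of R\"osler \cite{Ro3} when $T=\cF_\kappa$, and that of \cite{DOV} when $\kappa=0$.

\subsection{Markov chains on reflection groups}

Assume that $R\neq\emptyset$ and $\kappa>0$. The function $\log w(x)-|x|^2/2$ is strictly concave on each Weyl chamber and tends to $-\infty$ at the walls and at infinity. Its maximum is therefore attained on a single orbit $O$ with $|G|$ points, and
\begin{equation}\label{crit}
x=\sum_{\alpha\in R_+}\frac{2\kappa_\alpha}{\langle\alpha,x\rangle}\,\alpha,\qquad x\in O .
\end{equation}
Consider the Markov chain on $O$ with generator $-\mathcal L$, where
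\[
\mathcal L\phi(x)=\sum_{\alpha\in R_+}\frac{2\kappa_\alpha}{\langle\alpha,x\rangle^2}\big(\phi(x)-\phi(\sigma_\alpha x)\big).
\]
For the symmetric group and $\kappa=1/2$, the coordinates of $x\in O$ are the zeros of the Hermite polynomial $H_m$. The chain then exchanges the labels at two zeros $z,z'$ at rate $(z-z')^{-2}$. This is the Polychronakos--Frahm chain \cite{Po,Fr}.

\begin{theorem}\label{finite}
With respect to the uniform probability measure on $O$, every function $\phi$ on $O$ satisfies
\[
\Ent(|\phi|^2)\le2\langle\mathcal L\phi,\phi\rangle ,
\]
and the constant $2$ is optimal.
\end{theorem}
\begin{proof}
Extend $\phi$ to a function in $C_c^\infty(\mR^m)$. Apply \eqref{glsi} with multiplicity $s\kappa$ to $f(x)=\phi(x/\sqrt s)$. In the variable $y=x/\sqrt s$ the measure has density proportional to $(w(y)\e^{-|y|^2/2})^s$. It is $G$-invariant and converges weakly to the uniform measure on $O$ as $s\to\infty$. The integrand on the right of \eqref{glsi} becomes
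\[
\frac1s|\nabla\phi|^2+\sum_{\alpha\in R_+}\kappa_\alpha\frac{|\phi-\phi\circ\sigma_\alpha|^2}{\langle\alpha,y\rangle^2},
\]
in which both $|\nabla\phi|^2$ and the sum are bounded and continuous. The mean of the sum over $O$ is $\langle\mathcal L\phi,\phi\rangle$, so the inequality follows in the limit.

By \eqref{crit}, $\mathcal L\psi=\psi$ for every linear function $\psi$. Taking $\phi=1+\varepsilon\psi$ with $\psi\not\equiv0$ on $O$ shows that the constant is optimal.
\end{proof}

\begin{remark}
For $G=\mathbb Z_2^m$, Theorem~\ref{finite} is the inequality of Bonami \cite{Bo} and Gross \cite{Gr} on the discrete cube. For a dihedral group with constant $\kappa$, the orbit is a regular polygon with an even number of vertices, and the eigenvalues of $\mathcal L$ are the word lengths in the corresponding cyclic group. Cyclic groups have recently been treated by other methods in \cite{Ya,FI}. We claim no novelty in these two cases.
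\end{remark}

\section{Conclusions and remarks}\label{sec:4}

We have shown that the classical range of hypercontractivity and the classical logarithmic Sobolev constants hold unchanged for every finite reflection group and every $\kappa\ge0$. Apart from Green's formula, the proof uses three facts. The square root of the Casimir operator measures the degree of a polynomial, the operators $\delta_\iota$ lower that degree, and the Poisson kernel is positive and invariant under each reflection. For $\kappa=0$ the argument proves Beckner's theorem without using conformal invariance.

Two neighbouring problems are not settled here. The sharp Hausdorff--Young inequality for the Dunkl transform corresponds to imaginary $\rho$ in the Gaussian case, where Schur's test is no longer available. The sharp Sobolev inequality \cite{Ve1} corresponds to a function of $\sqrt\Omega$ of polynomial growth, for which the shift of the degree by one in Proposition~\ref{binom} does not gain a uniform factor.

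\appendix

\section{Appendix}

\subsection{\texorpdfstring{$h$}{h}-harmonics}\label{secA1}

The decomposition of $L^2(\mu)$ and of polynomials into $h$-harmonics can be found in \cite[Chapter 7]{DX}. By \cite{Ro2}, Dunkl's intertwining operator is given by probability measures $\eta_x$ supported in the convex hull of the orbit $Gx$. By \cite{Xu1}, for $\lambda>0$ the reproducing kernel of $\cH_n$ is
\begin{equation}\label{rep}
Z_n(x,y)=\frac{n+\lambda}{\lambda}\int C_n^\lambda(\langle\xi,y\rangle)\dd\eta_x(\xi),\qquad x,y\in\mS,
\end{equation}
with $C_n^\lambda$ the Gegenbauer polynomial. Since $|C_n^\lambda|\le C_n^\lambda(1)$ on $[-1,1]$, we have $|Z_n|\le C(1+n)^{2\lambda}$. Hence the kernel of $P_\rho$,
\[
\sum_{n\ge0}\rho^nZ_n(x,y)=\int\frac{1-\rho^2}{(1-2\rho\langle\xi,y\rangle+\rho^2)^{\lambda+1}}\dd\eta_x(\xi),
\]
is continuous, symmetric and strictly positive. The same is true in the classical case $\lambda=0$, where $m=2$ and $\kappa=0$. As $\mu$ and $\cH_n$ are $G$-invariant, $P_\rho$ commutes with $G$.

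The bound on $Z_n$ also gives $\sup_B|f_n|\le C(1+n)^\lambda\|f\|_2$. By Markov's inequality on the ball, the first and second derivatives of $f_n$ on $B$ grow at most polynomially in $n$. So $\sum\rho^nf_n$ converges in $C^2(B)$ for $0<\rho<1$. The formula
\[
\delta_\alpha u(x)=\sqrt{\kappa_\alpha}\int_0^1\big\langle\alpha,\nabla u(x-\tau\langle\alpha,x\rangle\alpha)\big\rangle\dd\tau
\]
shows that every $\delta_\iota$ is continuous from $C^1(B)$ to $C(B)$.

\subsection{Green's formula}\label{secA2}

The weight $w$ is continuous and belongs to $W^{1,1}(B)$, with $\nabla w=w\sum_{\alpha\in R_+}2\kappa_\alpha\,\alpha/\langle\alpha,x\rangle$. Let $u\in C^2(B)$ and $v\in C^1(B)$. By \eqref{lap},
\[
\operatorname{div}(w\nabla u)=w\Delta_\kappa u+2w\sum_{\alpha\in R_+}\kappa_\alpha\frac{u-u\circ\sigma_\alpha}{\langle\alpha,x\rangle^2},
\]
and all terms are integrable. The substitution $x\mapsto\sigma_\alpha x$ gives
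\[
2\kappa_\alpha\int_B\bar v\,\frac{u-u\circ\sigma_\alpha}{\langle\alpha,x\rangle^2}\,w\dd x=\int_B\delta_\alpha u\,\overline{\delta_\alpha v}\,w\dd x .
\]
The divergence theorem therefore yields
\[
\int_B\big(\Gamma(u,v)+\bar v\,\Delta_\kappa u\big)w\dd x=\int_\mS\bar v\,(\mE u)\,w\dd\omega ,
\]
with $\omega$ the surface measure. In polar coordinates this gives \eqref{green}. Dilating the ball gives the formulas on $\mR^m$ used in Section~\ref{sec:3}.

\subsection{Gross's theorem}\label{secA3}

Let $(Q_t)$ be a strongly continuous symmetric Markov semigroup on a probability space, with Dirichlet form $\mathcal E$. The following statements are equivalent; see \cite{Gr} and \cite[Section 6.1]{DS}.
\begin{itemize}
\item[(a)] $\|Q_t\|_{L^2\to L^q}\le1$ for all $t>0$, with $q=1+\e^{2t}$.
\item[(b)] $\Ent(|f|^2)\le2\,\mathcal E(f,f)$ for all $f$ in the domain of $\mathcal E$.
\item[(c)] $\|Q_t\|_{L^p\to L^q}\le1$ whenever $1<p\le q<\infty$ and $\e^{-2t}\le(p-1)/(q-1)$.
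\end{itemize}

\end{document}
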